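\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist{topsep=1ex,itemsep=0ex}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LADGA}{\mathcal{L}_{\mathrm{ADGA}}}
\newcommand{\LMSO}{\mathcal{L}_{\mathrm{MSO}}}
\newcommand{\Cnt}{\mathrm{Cnt}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\view}{\operatorname{view}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Distributed Graph Automata\\ with Optimal Running Time}
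\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
\noindent\textbf{Abstract.}
Reiter proved that alternating distributed graph automata are as expressive as monadic second-order logic on finite graphs. We determine what this equivalence costs in running time. A prenex sentence with $k\ge2$ quantifier blocks can be evaluated in $k+1$ rounds. On connected graphs with two-way links, $k+2$ rounds suffice even if the global acceptance condition is replaced by unanimity. Neither bound can be lowered, even for first-order sentences on unlabeled undirected graphs. In particular, no fixed number of rounds or alternations covers first-order logic, which answers a question from Reiter's thesis. We also show that unanimity suffices, with $k+4$ rounds, on directed graphs with one-way links in which every node can reach a leader.

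\bigskip
\noindent\textbf{Keywords.}
Graph automata, MSO-logic, Alternation, Local certification, Lower bounds
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

By the theorem of B\"uchi, Elgot and Trakhtenbrot \cite{Buc60,Elg61,Tra61}, finite automata and monadic second-order logic (MSO-logic) describe the same languages of finite words. Reiter \cite{Rei14} found a counterpart for arbitrary finite graphs. His \emph{alternating distributed graph automata} (ADGAs) place a finite-state machine on every node. The machines run for a constant number of synchronous rounds, called the \emph{length} of the automaton, and branch existentially or universally in each round. At the end, a global condition inspects the set of states that occur in the graph. His main theorem says that these automata recognize exactly the MSO-definable graph languages.

That theorem has recently been strengthened by Montealegre, R\'ios-Wilson, Suomela and Theyssier \cite[Thm~2]{MRST26}. They show that on connected undirected graphs, the global condition can be replaced by the usual rule of distributed decision: the input is accepted if every node accepts it.

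Both results equate MSO-logic with the union of an infinite hierarchy. They do not determine how many rounds a sentence of a given shape requires. The original translation, for instance, spends further rounds on every disjunction and every quantifier. Precise information is available on special graphs. On grids, the alternation levels of ADGAs match those of MSO-logic \cite{Rei16}, and on graphs of bounded degree, three rounds suffice for every sentence of first-order logic (FO-logic). Reiter asked whether some fixed length also covers FO-logic on arbitrary graphs \cite[Sec.~7.1.1]{Rei17}.

\paragraph{Contribution.}
We prove a sharp quantitative form of both theorems. Consider prenex MSO-sentences with $k\ge2$ blocks of quantifiers, where a block may contain any number of node and set variables.
\begin{enumerate}[label=(\alph*)]
\item Every such sentence is equivalent to an ADGA of length $k+1$. Conversely, every ADGA of length $k+1$ is equivalent to a sentence with $k+2$ blocks.
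\item On connected graphs with two-way links, length $k+2$ suffices under unanimous acceptance.
\item The lengths $k+1$ and $k+2$ are optimal for every $k$, already for FO-sentences on connected, unlabeled, undirected graphs. Hence Reiter's question has a negative answer, and giving up global acceptance costs exactly one round in the worst case.
\item On directed graphs where messages travel only along the edges, length $k+4$ suffices under unanimous acceptance, provided that every node can reach a marked leader.
\end{enumerate}
Our automata communicate only in their last round. The main tool for~(b) lets the \emph{universal} player set up the routes along which global information is certified. It also shows that the properties ``at least one node is selected'' and ``exactly one node is selected'' can be certified in two moves, where \cite{MRST26} uses three.

\paragraph{Structure.}
Section~\ref{sec:prelim} recalls the necessary definitions. Section~\ref{sec:main} proves (a), (b) and~(c), which are collected in Theorem~\ref{thm:main}. Section~\ref{sec:oneway} proves~(d) and closes with open questions and an account of the ideas we borrow. The proofs do not depend on any earlier result.

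\section{Preliminaries}\label{sec:prelim}

Apart from networks, views and unanimity, the notions below are those of \cite{Rei14}.

\subsection{Graphs and Networks}

Let $\Sigma$ and $\Gamma$ be finite nonempty alphabets. A \emph{graph} consists of a finite nonempty set $V$ of nodes, a labeling $\lambda\colon V\to\Sigma$, and an edge relation ${\to_\gamma}\subseteq V\times V$ for each $\gamma\in\Gamma$. We write $u\to v$, and call $u$ an \emph{incoming neighbor} of $v$, if $u\to_\gamma v$ for some $\gamma$. A \emph{graph language} is a set of graphs over fixed alphabets.

A \emph{network} is a connected graph in which $u\to v$ implies $v\to u$. In a network we speak simply of \emph{neighbors}. Connected undirected graphs are networks, and every weakly connected directed graph becomes one when the converses of its relations are added as further relations. A graph is \emph{simple} if it is undirected and loopless and $|\Sigma|=|\Gamma|=1$.

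\begin{definition}[View]
Let $\mu\colon V\to\Lambda$ be a labeling with values in a finite set. The \emph{view} of a node $v$ under $\mu$ is
\[
\view_\mu(v)=\bigl\langle \mu(v),\ \tup{\{\mu(u)\mid u\to_\gamma v\}}_{\gamma\in\Gamma}\bigr\rangle\ \in\ \Lambda\times(2^\Lambda)^\Gamma .
\]
For $N\ge1$, the \emph{$N$-census} of $\mu$ maps each possible view $\tau$ to $\min\bigl(N,|\{v\mid\view_\mu(v)=\tau\}|\bigr)$.
\end{definition}

\subsection{Logic on Graphs}

MSO-formulas are built from the atoms ``$x$ has label $a$'', $x\to_\gamma y$, $x=y$ and $x\in X$, using Boolean connectives and quantifiers over nodes and over sets of nodes. FO-sentences use no set variables.

A \emph{pattern} is a nonempty word $w$ over $\{\exists,\forall\}$ whose letters alternate. We write $\overline w$ for the result of exchanging the two letters, and $w^+$ for the pattern that extends $w$ by one letter at the end.

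\begin{definition}[Quantifier Blocks]
A sentence \emph{has pattern} $w=w_1\cdots w_k$ if it consists of $k$ possibly empty blocks of quantifiers followed by a quantifier-free formula, and all quantifiers in block~$i$ are of type $w_i$. We then call it a \emph{$k$-block sentence}. The class of languages defined by $k$-block MSO-sentences is denoted by $\LMSO[k]$.
\end{definition}

Every sentence is equivalent to a $k$-block sentence for some $k$. Note that node quantifiers are counted here, unlike in the monadic alternation hierarchy of \cite{MST02}. By our lower bounds, no bound on the running time can ignore them.

\subsection{Distributed Graph Automata}

\begin{definition}[ADGA]
An \emph{ADGA} $\A$ has a finite set $Q$ of states, each of which is \emph{existential}, \emph{universal} or \emph{permanent}, an initialization function $\sigma\colon\Sigma\to Q$, a transition function $\delta\colon Q\times(2^Q)^\Gamma\to2^Q$, and a family $\F$ of \emph{accepting sets} of permanent states. The nonpermanent states are arranged in \emph{levels} $0,\dots,\ell-1$, where $\ell=\len(\A)$ is the \emph{length} of $\A$. We require that
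\begin{itemize}
\item each level is entirely existential or entirely universal,
\item each $\sigma(a)$ is permanent or on level $0$,
\item transitions from level $i$ lead to level $i+1$ or to permanent states, and each state on the levels $1,\dots,\ell-1$ has an incoming transition, and
\item $\delta(q,\cdot)=\{q\}$ for every permanent state $q$.
\end{itemize}
\end{definition}

We describe acceptance by the game that underlies the runs of \cite{Rei14}. Its players are Eve~($\exists$) and Adam~($\forall$). Adam \emph{owns} the universal levels. Eve owns all other levels, including by convention every $i\ge\ell$. A \emph{configuration} is a labeling $\kappa\colon V\to Q$. The \emph{options} of a node $v$ in $\kappa$ are the states in $\delta(\view_\kappa(v))$, and a \emph{successor} of $\kappa$ assigns to every node one of its options.

Play starts in $\sigma\circ\lambda$. In round $i+1$, the owner of level $i$ picks a successor, and loses if there is none. After $\ell$ rounds all states are permanent, so further rounds change nothing. Eve then wins if the set of states that occur belongs to $\F$. The automaton \emph{accepts} the graph if Eve has a winning strategy. Like all games in this paper, this one is finite and has perfect information, so exactly one player has a winning strategy. We write $\LADGA[\ell]$ for the class of languages recognized by ADGAs of length at most~$\ell$.

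\begin{definition}[Unanimous ADGA]
An ADGA is \emph{unanimous} if $\delta$ never returns the empty set and $\F$ consists of all subsets of some set $Q_{\mathrm{yes}}$ of permanent states.
\end{definition}

The first requirement prevents a single node from deciding the game for Eve by leaving Adam without a move.

\section{Rounds and Quantifier Blocks}\label{sec:main}

We first translate between sentences and automata, then remove the global acceptance condition, and finally show that the resulting automata are as fast as possible.

\subsection{Informal Description}

\paragraph{One Round per Block.}
The variables of a block are chosen simultaneously, by marking nodes. Nothing is verified until the last round. In that round, the nodes inspect their neighborhoods, and at the same time the opponent of the last player tests whether marks that ought to be unique really are.

\begin{example}[Triangles]
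The existence of a triangle in a simple graph is recognized in two rounds. First, Eve distributes marks $x$, $y$ and $z$. Then each marked node records whether it hears the two other marks, while Adam gives it a bit. Eve wins if all these tests succeed and each mark occurs together with exactly one bit value. If she uses a mark twice, Adam gives its two carriers different bits.
\end{example}

\paragraph{Routes Chosen by Adam.}
Under unanimity, Eve has to prove claims of the form ``some node has this view''. She can do so by drawing a path from a fixed origin to such a node, provided that the edges carry an acyclic orientation with a unique origin. If she chose the orientation herself, further moves would be needed to verify it. We therefore let Adam choose it. If his choice is faulty, Eve can prove this within the move that she was going to make anyway.

\paragraph{Narrow Cuts.}
Suppose that two halves of a graph are joined by $m$ edges. In $k$ rounds, an automaton can compare objects across this cut only if their number is at most $k$-fold exponential in $O(m)$. A first-order sentence with $k$ blocks can compare a number of objects that is $k$-fold exponential in roughly $m^2$. This gap yields the exact lower bounds.

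\subsection{Formal Definitions}

The following games serve as a common language for sentences and automata.

\begin{definition}[Labeling Game]
A \emph{labeling game} with pattern $w=w_1\cdots w_k$ is given by finite nonempty alphabets $\Lambda_1,\dots,\Lambda_k$ and a winning condition. On a given graph, player $w_i$ chooses in move $i$ a labeling $\mu_i\colon V\to\Lambda_i$. The \emph{outcome} is the labeling $\mu\colon v\mapsto\tup{\lambda(v),\mu_1(v),\dots,\mu_k(v)}$. We speak of
\begin{itemize}
\item a \emph{counting game} if, for some fixed $N$, the winner is a function of the $N$-census of $\mu$,
\item an \emph{occurrence game} if the winner is a function of the set of views that occur, and
\item a \emph{local game} if Eve wins precisely when the view of every node belongs to a fixed set of permitted views.
\end{itemize}
The game \emph{defines} the language of graphs on which Eve has a winning strategy. The corresponding classes of languages are $\Cnt(w)\supseteq\Occ(w)\supseteq\Loc(w)$.
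\end{definition}

In logical terms, $\Cnt(w)$ is defined by blocks of set quantifiers with pattern $w$, followed by a Boolean combination of statements ``at least $n$ nodes have view $\tau$''. On connected undirected graphs, local games are the protocols of the SET model of \cite{MRST26}.

Exchanging the players shows that the complements of the languages in $\Cnt(w)$ and $\Occ(w)$ form the classes $\Cnt(\overline w)$ and $\Occ(\overline w)$. Also, consecutive moves of one player can be fused, and moves over a one-letter alphabet can be inserted anywhere. Thus any game with at most $k$ moves can be given a pattern of length exactly $k$.

\begin{definition}[Tags]
Fix a counting game with threshold $N$ and an outcome $\mu$. An \emph{indexing} is a map $\iota\colon V\to\{1,\dots,N\}$. It gives each node $v$ the \emph{tag} $\tup{\view_\mu(v),\iota(v)}$. For a set $W$ of tags, let $n_W(\tau)=|\{i\mid\tup{\tau,i}\in W\}|$. We call $W$ \emph{favorable} if $n_W$ is a census that is winning for Eve. A tag $\tup{\tau,i}\in W$ is \emph{scarce} in $W$ if $n_W(\tau)<N$.
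\end{definition}

\subsection{Levelwise Comparison of ADGAs and MSO-Logic}

\begin{lemma}[From Sentences to Games]\label{lem:sentence}
Every MSO-sentence with pattern $w$ defines a language in $\Cnt(w)$.
\end{lemma}

\begin{proof}
In move $i$, each node is labeled with a set of variables from block $i$. The move is \emph{proper} if every node variable of that block is placed on exactly one node. The first player to make an improper move loses. If all moves are proper, they encode a variable assignment, and Eve wins if it satisfies the quantifier-free part of the sentence. This is the usual evaluation game, so it defines the right language.

Whether a move is proper can be read off the $2$-census. If all moves are proper, so can the truth of each atom. For instance, $x\to_\gamma y$ holds if and only if the node carrying $y$ sees a label containing $x$ along a $\gamma$-edge.
\end{proof}

\begin{lemma}[Indexing]\label{lem:index}
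An outcome of a counting game is winning for Eve if and only if there is an indexing for which the set $W$ of occurring tags is favorable and no scarce tag is carried by two nodes.
\end{lemma}

\begin{proof}
Suppose that no scarce tag is carried by two nodes. If $n_W(\tau)<N$, then exactly $n_W(\tau)$ nodes have view $\tau$, and otherwise at least $N$ do. So $n_W$ is the census, and $W$ is favorable if and only if Eve wins. Moreover, such an indexing always exists: number the nodes of each view consecutively, repeating the index $N$ once it is reached.
\end{proof}

\begin{lemma}[From Games to Automata]\label{lem:automata}
Let $w$ be a pattern of length $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every language in $\Loc(w)$ is recognized by a unanimous ADGA of length $k+1$.
\item $\Cnt(w)\subseteq\Occ(w^+)$.
\item $\Cnt(w)\subseteq\LADGA[k+1]$.
\end{enumerate}
The automata in \textup{(a)} and \textup{(c)} use incoming messages only in their last round.
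\end{lemma}

\begin{proof}
(a) For $0\le i\le k$, let level $i$ be $\Sigma\times\Lambda_1\times\dots\times\Lambda_i$. For $i<k$, this level is owned by $w_{i+1}$, and its transitions append an arbitrary letter of $\Lambda_{i+1}$. The configuration after $k$ rounds is thus the outcome. In round $k+1$, a node moves to a permanent state $q_{\mathrm{yes}}$ or $q_{\mathrm{no}}$ according to whether its view is permitted.

(b) By complementation, we may assume that $w$ ends in $\exists$. Eve adds an indexing to her last move, and Adam then gives each node a bit. Eve wins if the set of occurring tags is favorable and no scarce tag occurs with both bits. Adam can make a tag occur with both bits exactly when two nodes carry it. By Lemma~\ref{lem:index}, the new game defines the same language.

(c) Exchanging existential and universal states and complementing $\F$ complements the language of an ADGA and preserves its length. So we may again assume that $w$ ends in~$\exists$. Simulate the first $k$ moves of the game from~(b) as in~(a), and make level $k$ universal. Tags do not depend on Adam's bits. Hence, in round $k+1$, a node can compute its tag $t$ and move to either of the permanent states $\tup{t,0}$ and $\tup{t,1}$. The winning condition from~(b) depends only on the set of these pairs, so it can serve as~$\F$.
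\end{proof}

\begin{theorem}[Levelwise Characterization]\label{thm:levels}
Let $k\ge1$, and let $w$ and $\overline w$ be the two patterns of length $k$. Then
\[
\LMSO[k]\ \subseteq\ \LADGA[k+1]\ =\ \Cnt(w)\cup\Cnt(\overline w)\ \subseteq\ \LMSO[k+2].
\]
\end{theorem}

\begin{proof}
In view of Lemmas~\ref{lem:sentence} and~\ref{lem:automata}(c), two translations remain.

\emph{From automata to games.} Let $\len(\A)\le k+1$ and $\kappa_0=\sigma\circ\lambda$. For $1\le i\le k$, the owner of level $i-1$ chooses a labeling $\kappa_i\colon V\to Q$. The first player whose $\kappa_i$ is not a successor of $\kappa_{i-1}$ loses. Whether and when this happens is determined by the set of occurring views. If it does not happen, the winner is whoever wins the acceptance game from $\kappa_k$.

We show that this winner is determined by the $|Q|$-census. All successors of $\kappa_k$ are permanent. Suppose that $n_\tau$ nodes have view $\tau$ in the outcome. These nodes have a common set $D_\tau$ of options in $\kappa_k$. The state sets of the successors of $\kappa_k$ are therefore precisely the unions
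\[
\bigcup_{\tau\colon n_\tau>0}F_\tau,\qquad\text{where } F_\tau\subseteq D_\tau \text{ and } 1\le|F_\tau|\le n_\tau .
\]
This family of sets determines the winner, also when it is empty, and it depends only on the numbers $\min(n_\tau,|Q|)$. So we have a counting game with $k$ moves.

\emph{From games to sentences.} By complementation, assume that Eve moves last. Each move becomes a block of set quantifiers, through a surjection from bit vectors onto $\Lambda_i$. To the last block we add set variables for an indexing and, for every tag $t$, a set variable $Z_t$ and a node variable $x_t$. We then assert that
\begin{enumerate}[label=(\roman*)]
\item the sets $Z_t$ partition $V$, and each node in $Z_t$ has tag $t$, and
\item for some favorable $W$, we have $x_t\in Z_t$ for all $t\in W$, $Z_t=\emptyset$ for all $t\notin W$, and $Z_t\subseteq\{x_t\}$ for all $t$ that are scarce in $W$.
\end{enumerate}
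By Lemma~\ref{lem:index}, this defines the language of the game. The statement ``$v$ has tag $t$'' is a conjunction of formulas with at most one node quantifier each, so (i) has a prenex form with pattern $\forall\exists$. Condition~(ii) is a positive Boolean combination of universal formulas, and hence universal. Two further blocks are therefore enough.
\end{proof}

Taking the union over all $k$ gives back the main theorem of \cite{Rei14}.

\subsection{Unanimous Acceptance on Networks}

Throughout this subsection, the input graph is a network.

\begin{definition}[Layering]
A \emph{layering} is a map $h\colon V\to\mathbb Z/3\mathbb Z$. If $u$ and $v$ are neighbors and $h(v)=h(u)+1$, then $u$ is a \emph{parent} of $v$, and $v$ is a \emph{child} of $u$. A node without parents is an \emph{origin}. A path is \emph{descending} if each step leads from a parent to a child. The layering is \emph{good} if it has exactly one origin and no descending cycle.
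\end{definition}

Good layerings exist: take the distance from a fixed node, modulo~$3$. In a good layering, every node is reached from the origin by a descending path, since passing repeatedly to a parent must terminate.

\begin{definition}[Trace and Protest]
Fix a layering. A \emph{trace to} $Z\subseteq V$ is a set $B\subseteq V$ that contains all origins and in which every node of $B\setminus Z$ has a child in $B$. A \emph{protest} consists of
\begin{itemize}
\item a coloring $c\colon V\to\{0,1\}$ in which every node other than an origin has a parent of its own color, and
\item a trace to the set of nodes that have a neighbor of the opposite color.
\end{itemize}
\end{definition}

If every origin has a descending path to $Z$, then the union of such paths is a trace to~$Z$. Conversely, under a good layering, following children inside a trace from the origin must end in $Z$. Hence,
\begin{equation}\label{eq:trace}
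\text{under a good layering, a trace to $Z$ exists if and only if $Z\ne\emptyset$.}
\end{equation}
When $h$, $c$ and $B$ are written into the labels, each node can check its share of the conditions on a protest from its view. The same holds for a trace to $Z$, as long as membership in $Z$ is determined by the view.

\begin{lemma}[Protests]\label{lem:protest}
A layering admits a protest if and only if it is not good.
\end{lemma}

\begin{proof}
Suppose that the layering is good and that there is a protest. From any node, passing repeatedly to a parent of the same color leads to the unique origin. So $c$ is constant, and the protest contains a trace to the empty set. This contradicts~\eqref{eq:trace}.

Now suppose that the layering is not good. If there is no origin, then a constant coloring and the empty trace form a protest. Otherwise, there are two origins, or there are an origin and a descending cycle. Choose a parent $p(v)$ for each node $v$ that is not an origin. If there is a descending cycle, make these choices so that $p$ has a cycle too.

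Call the connected components of the graph with node set $V$ and edges $\{v,p(v)\}$ \emph{cells}. The cell of an origin consists of the nodes from which iterating $p$ leads to that origin. It contains neither another origin nor a cycle of $p$. So there are at least two cells.

Contracting each cell of the network to a point yields a connected graph with at least two nodes. Color a spanning tree of that graph properly with $0$ and $1$, and let $c(v)$ be the color of the cell of $v$. Then $c(p(v))=c(v)$, and every cell contains a node with a neighbor of the opposite color. Each origin reaches all nodes of its cell by descending paths, so the required trace exists.
\end{proof}

In the following proofs, Eve \emph{announces} an element of a fixed finite set by writing it on every node. Each node checks that its incoming neighbors carry the same value as itself. On a weakly connected graph, these checks succeed only if the value is the same everywhere.

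\begin{theorem}[Unanimity Without Extra Moves]\label{thm:occ}
If $w$ ends in $\forall\exists$, then $\Occ(w)$ and $\Loc(w)$ coincide on networks.
\end{theorem}

\begin{proof}
Given an occurrence game, we extend its last two moves. Adam adds a layering to his. Eve adds to hers one of the following:
\begin{itemize}
\item the announcement ``protest'', together with a protest, or
\item the announcement of a set $W$ of views that is winning for her in the original game, together with, for each $\tau\in W$, a trace to the set of nodes whose original view is $\tau$.
\end{itemize}
Each node checks the announcement and its share of the protest or of the traces. In the second case it also checks that its original view, which is a projection of its new view, belongs to $W$. This is a local game.

If Eve wins the original game, she keeps her strategy. If Adam's layering is not good, she protests, using Lemma~\ref{lem:protest}. If it is good, she announces the set of views that really occur, and \eqref{eq:trace} provides the traces.

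If Adam wins the original game, he keeps his strategy and supplies a good layering. Assume that all checks succeed. By Lemma~\ref{lem:protest}, Eve has not protested, so she has announced a winning set $W$. Every view that occurs lies in $W$, and by~\eqref{eq:trace} every view in $W$ occurs. Thus she has won the original game against a winning strategy of Adam, which is impossible.
\end{proof}

\begin{example}[Selected Nodes]\label{ex:selected}
Let the input labels mark some nodes as selected. The property ``at least one node is selected'' is itself an occurrence condition. The property ``exactly one node is selected'' lies in $\Occ(\forall)$: Adam distributes bits, and Eve wins if exactly one bit value occurs on selected nodes. By Theorem~\ref{thm:occ}, both lie in $\Loc(\forall\exists)$ on networks. This saves one move over \cite[Lem.~9, Thm~1]{MRST26}.

Neither property lies in $\Loc(\exists)$, by a standard argument. Take an accepted labeling of a long cycle with one selected node. Among the unselected nodes there are two pairs $v_i,v_{i+1}$ and $v_j,v_{j+1}$ with the same labels and $j\ge i+3$. Closing $v_{i+1},\dots,v_j$ into a cycle yields an accepted graph without a selected node. In particular, Theorem~\ref{thm:occ} does not extend to $w=\exists$.
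\end{example}

\begin{theorem}[Unanimity With One Extra Round]\label{thm:cnt}
If $w$ has length at least $2$, then $\Cnt(w)\subseteq\Loc(w^+)$ on networks. Consequently, every ADGA of length $\ell\ge3$ is equivalent on networks to a unanimous ADGA of length $\ell+1$.
\end{theorem}

\begin{proof}
If $w$ ends in $\forall$, combine Lemma~\ref{lem:automata}(b) with Theorem~\ref{thm:occ}.

Otherwise, $w$ ends in $\forall\exists$. Adam again adds a layering to his last move. Eve adds an indexing to hers, and either protests as before or announces a favorable set $W$ of tags. In the second case she supplies, for each $t\in W$, a trace $B_t$ to the set of nodes with tag $t$. In one further move, Adam gives each node a bit.

The nodes check the announcement and the protest or the traces. If $W$ was announced, each node also checks that its own tag is in $W$, and the following conditions are checked for every scarce $t\in W$:
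\begin{enumerate}[label=(U\arabic*),leftmargin=3.5em]
\item Each node with tag $t$ belongs to $B_t$ and has no child in $B_t$.
\item Each node of $B_t$ is an origin or has a parent in $B_t$.
\item No node of $B_t$ has two children in $B_t$ that carry different bits.
\end{enumerate}
All these checks depend only on views.

Suppose that Eve wins the counting game. She keeps her strategy and protests if the layering is not good. Otherwise, she takes an indexing from Lemma~\ref{lem:index} and announces the set of occurring tags. For $B_t$ she takes the nodes of a shortest descending path $v_0,\dots,v_n$ from the origin to a node with tag $t$. If $v_j$ is a child of $v_i$, then $j>i$ because there is no descending cycle, and $j\le i+1$ because the path is shortest. So each $v_i$ with $i<n$ has exactly one child in $B_t$, and $v_n$ has none. If $t$ is scarce, then $v_n$ is its only carrier. Thus (U1)--(U3) hold for every choice of bits.

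Suppose that Adam wins the counting game. He keeps his strategy and supplies a good layering, so a protest cannot succeed. Let $W$ be Eve's announcement. If, for some scarce~$t$, a node of $B_t$ has two children in $B_t$, he gives them different bits and wins by~(U3). Assume that there is no such node and that all checks succeed. By~\eqref{eq:trace} and the check on the nodes' own tags, $W$ is the set of occurring tags. Let $t$ be scarce. By~(U2), every node of $B_t$ is reached from the unique origin by a descending path inside $B_t$. Since there is no branching, $B_t$ is a single descending path, and by~(U1) only its last node has tag $t$. Lemma~\ref{lem:index} now says that Eve has won the counting game, a contradiction.

For the second statement, apply Theorem~\ref{thm:levels} with $k=\ell-1$, then the first statement, and then Lemma~\ref{lem:automata}(a).
\end{proof}

\subsection{Lower Bounds}

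A \emph{half} is a loopless undirected graph with $m$ distinct nodes designated as \emph{ports} $1,\dots,m$. Given halves $X$ and $Y$, we obtain $X\bowtie Y$ from their disjoint union by joining equally numbered ports with an edge.

For a set $R$ of pairs, let $\rho(R)$ be the least number of \emph{rectangles}, i.e., Cartesian products, whose union is $R$. Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. A set $R$ that depends on $m$ is \emph{$j$-small} if there is a constant $c$ such that $\rho(R)\le\exp_j(cm)$ for all $m\ge1$. For $j\ge1$, such a bound absorbs any factor $2^{O(m)}$.

Fix an ADGA $\A$ with a single edge relation. An \emph{$i$-half} is a half whose nodes are labeled with states that are permanent or on level $i$. For a player $p$, let $\Win_i^p$ be the set of pairs $\tup{X,Y}$ of $i$-halves such that $p$ wins the acceptance game from the configuration $X\bowtie Y$. We denote the opponent of $p$ by $\overline p$.

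\begin{lemma}[Rectangle Covers]\label{lem:rect}
Let $j\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Win_i^p$ is $j$-small, then $\Win_i^{\overline p}$ is $(j+1)$-small.
\item If $p$ owns level $i$ and $\Win_{i+1}^p$ is $j$-small, then $\Win_i^p$ is $j$-small.
\item If $\Win_{i+1}^p$ is $j$-small, then $\Win_i^{\overline p}$ is $(j+1)$-small.
\item If $\len(\A)\le i+1$, then $\Win_i^\exists$ and $\Win_i^\forall$ are $1$-small.
\item If $\A$ is unanimous and $\len(\A)\le i+2$, then $\Win_i^\exists$ is $1$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complement of $\bigcup_{r=1}^n A_r\times B_r$ is the union, over all $J\subseteq\{1,\dots,n\}$, of the rectangles
\[
\{X\mid X\notin A_r\text{ for all }r\in J\}\times\{Y\mid Y\notin B_r\text{ for all }r\notin J\}.
\]

(b) Let $\pi$ be one of the $|Q|^{2m}$ assignments of states to the ports of both halves. The pairs that agree with $\pi$ form a rectangle. Within it, the options of the nodes of $X$ depend only on $X$, and likewise for $Y$. So the successors of $X\bowtie Y$ form a product $S_\pi(X)\times S'_\pi(Y)$. Such a product meets a rectangle $A\times B$ exactly when $S_\pi(X)$ meets $A$ and $S'_\pi(Y)$ meets~$B$, which describes a rectangle of pairs $\tup{X,Y}$. The owner $p$ wins exactly when some successor lies in $\Win_{i+1}^p$. Hence $\rho(\Win_i^p)\le|Q|^{2m}\rho(\Win_{i+1}^p)$.

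(c) If $p$ owns level $i$, apply (b) and then (a). Otherwise, apply (a) and then (b).

(d) All successors are permanent. For fixed $\pi$, the winner is thus determined by the family of state sets of the members of $S_\pi(X)$ and the corresponding family for $S'_\pi(Y)$. Each family takes at most $2^{2^{|Q|}}$ values, a number independent of $m$.

(e) If Eve owns level $i$, use (d) for $i+1$ and then (b). So let Adam own level~$i$. In a successor of $X\bowtie Y$, at most one round remains to be played. Call a node \emph{content} if some of its options lies in $Q_{\mathrm{yes}}$, in case Eve owns level $i+1$, or if all of its options do, in case Adam owns it. By unanimity, Eve wins from that successor exactly when every node is content. Therefore $\tup{X,Y}\in\Win_i^\exists$ if and only if
\begin{enumerate}[label=(\roman*)]
\item in every successor, all nodes of the left half are content, and
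\item in every successor, all nodes of the right half are content.
\end{enumerate}
Fix $\pi$, and also fix the sets of options that the $2m$ ports have in $X\bowtie Y$. The pairs that agree with these data again form a rectangle. Within it, (i) depends only on $X$. Indeed, no node is without options, so (i) says that the left nodes are content for every member of $S_\pi(X)$ and every choice of states for the right ports from their fixed sets of options. Likewise, (ii) depends only on $Y$. So $\rho(\Win_i^\exists)\le(|Q|\,2^{|Q|})^{2m}$.
\end{proof}

Next, we construct first-order properties that need more rectangles than this.

\begin{lemma}[Hard FO-Sentences]\label{lem:hard}
For every $k\ge1$ there is a $k$-block FO-sentence $\theta_k$, starting with $\forall$, with the following property. For every $m\ge4$ there are a set $I_k$ and halves $H^+(s)$ and $H^-(s)$, for $s\in I_k$, such that
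\begin{enumerate}[label=\textup{(\alph*)}]
\item each $H^+(s)\bowtie H^-(s')$ is a connected simple graph, and it satisfies $\theta_k$ if and only if $s=s'$, and
\item for every constant $c$, we have $|I_k|>\exp_k(cm)$ for all sufficiently large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The sets.} Let $I_0$ consist of the two-element subsets of $\{1,\dots,m\}$, and let $I_{j+1}$ consist of the subsets of $I_j$ with exactly $\lfloor|I_j|/2\rfloor$ elements. Then $|I_0|=\binom m2$ and $|I_{j+1}|\ge2^{\lfloor|I_j|/2\rfloor}\ge2^{|I_j|/3}$. Since $\exp_j(3x)\ge3\exp_j(x)$ for $x\ge1$, claim~(b) follows by induction on $k$, starting from $k=0$.

\emph{The graphs.} For $s\in I_j$ we define rooted trees $T_j^+(s)$ and $T_j^-(s)$. For $j=0$, both are a single leaf, associated with the pair $s$. For $s\in I_{j+1}$,
\begin{itemize}
\item the root of $T_{j+1}^+(s)$ has one subtree $T_j^+(t)$ for each $t\in s$, and
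\item the root of $T_{j+1}^-(s)$ has one subtree $T_j^-(t)$ for each $t\in I_j\setminus s$.
\end{itemize}
Both index sets are nonempty. To obtain $H^\pm(s)$ from $T_k^\pm(s)$, add the $m$ ports and join each leaf to the two ports named by its pair. Add one more node adjacent to all ports, so that the half is connected. Finally, add two nodes that form a triangle with the root. Without these last two nodes, a half is bipartite. The edges between two halves form a matching, so none of them lies in a triangle. Hence $H^+(s)\bowtie H^-(s')$ has exactly two triangles.

\emph{The sentence.} In the following formulas, $a_1,a_2$ and $b_1,b_2$ name the neighbors of $a$ and of $b$ that are not their children in the trees. The formula $\eta_0$ does not use these parameters.
\begin{align*}
\eta_0(a,a_1,a_2,b,b_1,b_2) &= \exists x,x',y,y'\,\bigl(x\ne y\ \wedge\ a\to x\to x'\to b\ \wedge\ a\to y\to y'\to b\bigr),\\
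\eta_{j+1}(a,a_1,a_2,b,b_1,b_2) &= \forall a',b'\,\bigl(a\to a'\ \wedge\ a'\notin\{a_1,a_2\}\ \wedge\ b\to b'\ \wedge\ b'\notin\{b_1,b_2\}\\
&\hspace{6em}\Rightarrow\ \neg\eta_j(a',a,a,b',b,b)\bigr).
\end{align*}
Bound variables are renamed as necessary. Let $\theta_k$ state that $\eta_k(a,a_1,a_2,b,b_1,b_2)$ holds whenever $\{a,a_1,a_2\}$ and $\{b,b_1,b_2\}$ are disjoint triangles. Since $\eta_0$ is existential, $\eta_1$ is universal. By induction, $\eta_k$ has a prenex form with $k$ blocks, starting with $\forall$, and so does~$\theta_k$.

\emph{Correctness.} Let $a$ and $b$ be, in either order, the roots of a subtree $T_j^+(t)$ of the left half and a subtree $T_j^-(t')$ of the right half. If $j\ge1$, let the other parameters be as described above. We claim that $\eta_j$ holds if and only if $t=t'$.

For $j=0$, a walk of length $3$ from $a$ to $b$ must cross between the halves. As neither $a$ nor $b$ is a port, it does so with its middle edge. Thus $\eta_0$ says that $t$ and $t'$ share two elements, i.e., that $t=t'$. For the step from $j$ to $j+1$, the variables $a'$ and $b'$ range over the children of $a$ and $b$. By induction, $\eta_{j+1}$ says that no element of $t$ equals an element of $I_j\setminus t'$. This means $t\subseteq t'$, which amounts to $t=t'$ because the two sets have the same size.

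Finally, consider the two triangles. If $a$ or $b$ is not a root, then it has no neighbor outside its triangle, and $\eta_k$ holds vacuously. If both are roots, the claim applies with $j=k$. This proves~(a).
\end{proof}

Let $\psi_k$ be $\theta_k$ if $k$ is odd, and the prenex form of $\neg\theta_k$ if $k$ is even. In both cases, $\psi_k$ is a $k$-block FO-sentence whose innermost block is universal. A \emph{phase} of an ADGA is a maximal sequence of consecutive nonpermanent levels with the same owner.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $k\ge1$, and let $\A$ be an ADGA that is equivalent to $\psi_k$ on connected simple graphs. Then $\A$ has length at least $k+1$ and at least $k$ phases. If $\A$ is unanimous, it has length at least $k+2$.
\end{theorem}

\begin{proof}
Let $p$ be Eve if $k$ is odd, and Adam if $k$ is even. Label the halves from Lemma~\ref{lem:hard} with the initial state. Then $\tup{H^+(s),H^-(s')}$ lies in $\Win_0^p$ if and only if $s=s'$. A rectangle contained in $\Win_0^p$ cannot contain two of the pairs with $s=s'$, since it would then also contain a pair with $s\ne s'$. So $\rho(\Win_0^p)\ge|I_k|$, and $\Win_0^p$ is not $k$-small. We use Lemma~\ref{lem:rect} to show that it would be $k$-small if one of the three claims failed.

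If $\len(\A)\le k$, then $\Win_{k-1}^\exists$ is $1$-small by~(d). If $\A$ is unanimous and $\len(\A)\le k+1$, the same holds by~(e). In both cases we apply~(c) $k-1$ times. The player changes each time, so we find that $\Win_0^p$ is $k$-small.

Finally, let $\A$ have at most $k-1$ phases. By~(d), the winning sets of both players are $1$-small for $i=\len(\A)$. If both are $j$-small at the end of a phase, then repeated use of~(b) shows that the owner's set is $j$-small at the start of that phase. By~(a), both are $(j+1)$-small there. Going backwards through all phases, we find that both are $k$-small for $i=0$.
\end{proof}

\subsection{Summary and Discussion}

We can now state the improved form of Reiter's theorem.

\begin{theorem}[MSO-Logic in Optimal Time]\label{thm:main}
Let $\varphi$ be a $k$-block MSO-sentence.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\ge1$, then $\varphi$ is equivalent on all graphs to an ADGA of length $k+1$. Conversely, every ADGA of that length is equivalent to a $(k+2)$-block sentence.
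\item If $k\ge2$, then $\varphi$ is equivalent on networks to a unanimous ADGA of length $k+2$.
\item For $\varphi=\psi_k$, neither length can be reduced, even if equivalence is required only on connected simple graphs.
\end{enumerate}
The translations are effective, and the automata they produce communicate only in their last round.
\end{theorem}

\begin{proof}
Part~(a) follows from Lemmas~\ref{lem:sentence} and~\ref{lem:automata}(c) and Theorem~\ref{thm:levels}. For~(b), combine Lemma~\ref{lem:sentence}, Theorem~\ref{thm:cnt} and Lemma~\ref{lem:automata}(a). Part~(c) is Theorem~\ref{thm:lower}. All constructions involved manipulate finite tables in an explicit way.
\end{proof}

In particular, the extra round in Theorem~\ref{thm:cnt} is necessary for every $\ell\ge3$, as witnessed by $\psi_{\ell-1}$. Since the sentences $\psi_k$ are first-order, Theorem~\ref{thm:lower} also answers the question of \cite[Sec.~7.1.1]{Rei17}.

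\begin{corollary}[No Level Covers FO-Logic]
There is no $\ell$ such that every FO-definable graph language is recognized by an ADGA of length at most $\ell$, or by an ADGA of arbitrary length with at most $\ell$ phases.
\end{corollary}

Table~\ref{tab:summary} lists these bounds together with those of the next section.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
Input & Acceptance & Upper bound & Lower bound\\
\midrule
all graphs & global & $k+1$ & $k+1$\\
networks & unanimous & $k+2$ & $k+2$\\
rooted graphs & unanimous & $k+4$ & $k+2$\\
\bottomrule
\end{tabular}
\caption{Worst-case number of rounds for $k$-block sentences, where $k\ge2$. The upper bounds hold for MSO-logic, and the lower bounds already for FO-logic.}
\label{tab:summary}
\end{table}

\section{Unanimity with One-Way Communication}\label{sec:oneway}

ADGAs are defined on directed graphs, where a node does not hear its outgoing neighbors. The results on unanimity obtained so far, like those of \cite{MRST26}, rely on two-way links. We now replace that assumption by the presence of a leader.

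Fix a set of \emph{leader labels} in $\Sigma$. A graph is \emph{rooted} if exactly one node $r$ carries a leader label and every node has a directed path to $r$. Examples are words with a marked last position, trees directed towards a marked root, and strongly connected graphs with a leader.

\subsection{A Game for Directed Reachability}

Layerings are of no use here. A shortest directed path has no forward chords, but it may have arbitrary backward edges, so distances modulo~$3$ need not define an acyclic relation. The following game tolerates such edges. It rests on the fact that each inner node of a shortest path separates, within that path, the earlier nodes from the target.

\begin{definition}[Separation Game]
Let $r$ be a node of a graph and let $Z\subseteq V$. First Eve chooses $P\subseteq V$ with $r\in P$, then Adam chooses $C\subseteq V$, and then Eve chooses $K\subseteq P\setminus\{r\}$. Eve wins if every node $v\in P\setminus K$ satisfies the following:
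\begin{enumerate}[label=(S\arabic*),leftmargin=3.5em]
\item If $v\notin C$, then $v$ has no incoming neighbor in $K$.
\item If $v\in C$, then $v\in Z$ or $v$ has an incoming neighbor in $K$.
\end{enumerate}
\end{definition}

If each node knows whether it is $r$ and whether it belongs to $Z$, then all these requirements, including those on $P$ and $K$, are conditions on views.

\begin{lemma}[Directed Reachability]\label{lem:reach}
Eve wins the separation game if and only if there is a directed path from $Z$ to $r$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_n=r$ be a shortest path from $Z$ to $r$. Eve chooses its nodes as $P$. If $C\cap P=\emptyset$, she wins with $K=\emptyset$. Otherwise, let $j$ be the largest index with $v_j\in C$, and let $K=\{v_0,\dots,v_{j-1}\}$. The node $v_j$ satisfies~(S2). For $i>j$, the node $v_i$ is not in $C$, and it has no incoming neighbor in $K$ because the path is shortest. So Eve wins.

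Now suppose that there is no such path, and let $P$ be Eve's first move. For each node $u\in P$ that can reach $r$ inside $P$, let $d(u)$ be the length of a shortest such path. Adam picks a node $v$ that maximizes $d$, and plays $C=\{v\}$. Note that $v\notin Z$. Assume that Eve has a winning reply $K$.

Any path inside $P$ from $K$ to $r$ has an edge from $K$ to $P\setminus K$. By~(S1), this edge ends in~$v$. If $v$ were in $K$, applying this to a path from $v$ to $r$ would give $v\notin K$. So $v\in P\setminus K$, and by~(S2) it has an incoming neighbor $u\in K$. The node $u$ reaches $r$ inside $P$, it differs from $v$, and every path from $u$ to $r$ inside $P$ visits $v$. Hence $d(u)>d(v)$, contrary to the choice of $v$.
\end{proof}

\subsection{Equivalence with MSO-Logic on Rooted Graphs}

\begin{theorem}[Unanimity on Rooted Graphs]\label{thm:rooted}
If $w$ ends in $\exists$, then $\Cnt(w)\subseteq\Loc(w\forall\exists)$ on rooted graphs. Consequently, every $k$-block MSO-sentence is equivalent on rooted graphs to a unanimous ADGA of length at most $k+4$.
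\end{theorem}

\begin{proof}
Given a counting game, let Eve add an indexing to her last move and announce a favorable set $W$ of tags. For each $t\in W$, the players play a separation game in which $r$ is the leader and $Z$ is the set of nodes with tag $t$. These games run in parallel and start with that same move of Eve. In the first of the two additional moves, Adam also gives each node a bit. In the second, Eve also announces a bit $b_t$ for every tag $t$.

Each node checks the announcements and its share of the separation games. It also checks that its own tag $t$ lies in $W$ and, if $t$ is scarce, that its bit equals $b_t$. Rooted graphs are weakly connected, so announcements work as before.

If Eve wins the counting game, she takes an indexing from Lemma~\ref{lem:index} and announces the set of occurring tags. Since every node reaches the leader, she wins all separation games by Lemma~\ref{lem:reach}. For each scarce $t$, she lets $b_t$ be the bit of its only carrier.

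If Adam wins the counting game, he keeps his strategy. By Lemma~\ref{lem:index}, one of three things then happens for the announced set $W$. Some occurring tag may be missing from $W$, in which case its carrier rejects. Some $t\in W$ may not occur, in which case Adam wins the separation game for $t$. Or some scarce tag has two carriers, in which case he gives them different bits, and one of them rejects.

For the second statement, apply Lemma~\ref{lem:sentence}, and append a trivial move of Eve if the pattern ends in $\forall$. We obtain a local game with at most $k+3$ moves, to which Lemma~\ref{lem:automata}(a) applies.
\end{proof}

Together with Theorem~\ref{thm:levels}, this shows that unanimous ADGAs have exactly the power of MSO-logic on rooted graphs. The lower bound of $k+2$ carries over to this setting. It suffices to give the root of each $H^+(s)$ a leader label, which affects neither the truth of $\psi_k$ nor Lemma~\ref{lem:rect}.

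\subsection{Prospects and Limitations}

Unanimity cannot replace global acceptance on all weakly connected graphs. If a unanimous ADGA accepts a graph with at least two nodes, it still accepts after a node without outgoing edges is deleted, because Eve can simulate the missing node. So it cannot accept an unselected node pointing to a selected one while rejecting the unselected node alone.

We have not settled the case of strongly connected graphs without a leader, nor closed the gap of two rounds for rooted graphs. Also, our optimality statements concern the worst case over all $k$-block sentences. Individual sentences may admit faster automata, and we do not claim that the $k+2$ blocks of the converse translation are optimal.

\subsection{Related Work}

The automaton model, its game semantics and the encoding of variables in node labels are taken from \cite{Rei14}, which also uses universal branching to bound the number of nodes. The related equivalence of MSO-logic with second-order modal logic with a global modality is due to Kuusisto \cite{Kuu15}. Reiter \cite{Rei16} observed that the alternation levels of that logic correspond to those of ADGAs, and proved that they form a strict hierarchy. Theorem~\ref{thm:levels} is an analogue of that correspondence which keeps track of every round and relates it to ordinary quantifier prefixes.

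The closest work is \cite{MRST26}, which builds on the local hierarchies of \cite{FFH21,Rei24}. Orientations given by distances modulo~$3$ are used there too. They are chosen by the prover and verified in two further moves, through the surjectivity of a parity map. We hand the choice to the other player and use Lemma~\ref{lem:protest} instead. Answering a faulty move of the disprover by pointing to the defect is a familiar step with certificates of logarithmic size \cite{FFH21}; the lemma achieves this with two bits per node. The uniqueness test with the bits $b_t$ in Theorem~\ref{thm:rooted} is the protocol of \cite[Lem.~11]{MRST26}. The difficulty that backward edges pose for certifying directed reachability goes back to Ajtai and Fagin \cite{AF90}.

Our lower bound follows the strategy of Matz, Schweikardt and Thomas \cite{MST02}, in which each alternation accounts for one exponential. As Matz points out \cite{Mat12}, the quantifiers that alternate in their witnesses are first-order, although set quantifiers are needed as well. Those witnesses, like the ones behind the hierarchy theorems of \cite{Rei16,Rei24,MRST26}, live on graphs of bounded degree, where FO-logic needs only three rounds. Rectangle covers and fooling sets are standard in communication complexity \cite{KN97}, and arguments across small cuts are standard in local certification \cite{GS16}. Comparing nested encodings of very large objects by short first-order formulas is also an established technique \cite{FG04}. Lokshtanov et al.\ \cite{LPS26} have recently obtained nearly matching bounds for sequential model checking on graphs of bounded treewidth, likewise in terms of quantifier blocks. What makes our bounds exact is that the objects in Lemma~\ref{lem:hard} start from \emph{pairs} of ports, and that the last rounds are treated separately in Lemma~\ref{lem:rect}(d) and~(e).

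\end{document}
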